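# Approximation Is Enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that the $\delta$-approximation property is the only hypothesis on an extension $V\subseteq\overline V$ needed for Hamkins's Gap Forcing Theorem: every $\delta$-closed embedding of $\overline V$ with critical point above $\delta$ lifts an embedding of $V$. The cover property, assumed in the strongest earlier version, can be dropped because approximation itself implies a Jensen-style covering theorem. When no $\omega$-sequences are added, ${<}\delta$-closure suffices. I also answer a question of Hamkins and Woodin by showing that, above a strongly compact cardinal, small forcing can increase the degree of strongness of a cardinal.

When does an elementary embedding of a forcing extension come from the ground model? Levy and Solovay [LevSol67] answered this for measures after small forcing, and Hamkins and Woodin [HamWdn00] did so for most strongness embeddings. Hamkins's Gap Forcing Theorem [Ham01] extends these results to long iterations. It concerns forcing $\mathbb P*\dot{\mathbb Q}$, where $\mathbb P$ is nontrivial of size less than $\delta$ and $\dot{\mathbb Q}$ is forced to be ${\le}\delta$-strategically closed. It says that an embedding of the extension with critical point above $\delta$, whose target is closed under $\delta$-sequences, restricts to an embedding of the ground model.

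Hamkins later replaced the assumption on the forcing by two properties of the pair of models [Ham03]. Throughout, $V\subseteq\overline V$ are transitive models of ZFC with the same ordinals, $V$ is a class of $\overline V$, and $\delta$ is regular and uncountable in $\overline V$. Cardinalities, cofinalities and successors are computed in $\overline V$ unless indicated otherwise, and $V_\alpha$ is a rank initial segment of $V$.

- The pair has the *$\delta$-approximation property* if a set $A\subseteq V$ in $\overline V$ belongs to $V$ whenever $A\cap a\in V$ for every $a\in V$ of size less than $\delta$.
- For a cardinal $\theta$, it has the *$\theta$-cover property* if every subset of $V$ in $\overline V$ of size less than $\theta$ is contained in an element of $V$ of size less than $\theta$.

Gap forcing has both properties at $(|\mathbb P|^+)^V$, and the theorem of [Ham03] draws the conclusion above from $\delta$-approximation together with $\delta$-cover. This is the strongest version known to me. I will show that its second hypothesis is unnecessary. An embedding $j$ is *amenable* to a model if that model contains $j\restriction X$ for each of its elements $X$.

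**Approximation Theorem.** *Suppose that $V\subseteq\overline V$ has the $\delta$-approximation property, and that $j:\overline V\to\overline M$ is an elementary embedding into a transitive class $\overline M\subseteq\overline V$ with critical point $\kappa>\delta$. Assume one of the following:*

*(a) $\overline M^{\,\delta}\subseteq\overline M$ in $\overline V$;*

*(b) $\overline M^{\,<\delta}\subseteq\overline M$ in $\overline V$, and every $\omega$-sequence of ordinals in $\overline V$ lies in $V$.*

*Let $M=\bigcup_\alpha j(V_\alpha)$, so that $j\restriction V:V\to M$ is elementary. Then $M=V\cap\overline M$. If $j$ is amenable to $\overline V$, then $j\restriction V$ is amenable to $V$. If $\overline V$ is a set forcing extension of $V$ in which $j$ is definable from parameters, then $j\restriction V$ is definable from parameters in $V$.*

Hamkins asked in [Ham03] whether ${<}\delta$-closure is enough in his theorem. Case (b) gives a positive answer for extensions that add no $\omega$-sequences. The main new ingredient in both cases is the following.

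**Covering Theorem.** *If $V\subseteq\overline V$ has the $\delta$-approximation property, then every set $\sigma\subseteq V$ in $\overline V$ is contained in an element of $V$ of size at most $|\sigma|+\delta$. Thus the $\theta$-cover property holds for every cardinal $\theta>\delta$. The $\delta$-cover property also holds if $(\delta^+)^V=\delta^+$, or if $\overline V$ has no new $\omega$-sequences of ordinals.*

The closest earlier result is due to Krueger [Kru19]. He derived $\delta$-cover from $\delta$-approximation when, for each cardinal $\mu<\delta$, all subsets of $V$ of size less than $\mu$ belong to $V$. That assumption is vacuous for $\delta=\omega_1$, but for larger $\delta$ it excludes every extension with a new real. Hamkins and Reitz showed that the cover property propagates upward when both properties are assumed at $\delta$ (see [Gol20]).

One family of embeddings lies outside all of these theorems, namely the $\lambda$-strongness embeddings for limit ordinals $\lambda$ of small cofinality. Hamkins and Woodin asked whether small forcing can increase the degree of strongness of a cardinal at such an ordinal [HamWdn00], and the question is repeated in [Ham01]. I settle it at the end of the paper. An increase is impossible when $\lambda$ has countable cofinality in $V$. Above a strongly compact cardinal, however, collapsing $\omega_1$ can make a cardinal $\kappa$ newly $(\kappa+\omega_1^V)$-strong.

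I begin with covering. For a regular cardinal $\nu$, call $V$ *$\nu$-continuous* in $\overline V$ if the union of every $\subseteq$-increasing $\nu$-sequence of elements of $V$, formed in $\overline V$, belongs to $V$.

**Lemma 1.** *The $\delta$-approximation property implies that $V$ is $\delta$-continuous. If $\overline V$ has no new $\omega$-sequences of ordinals, then $V$ is $\omega$-continuous.*

**Proof.** Let $A$ be the union of an increasing sequence $\langle A_\eta\mid\eta<\delta\rangle$ of elements of $V$. If $a\in V$ has size less than $\delta$, then by regularity $A\cap a=A_\eta\cap a\in V$ for some $\eta$. Hence $A\in V$. In the second statement the sequence itself is in $V$. ∎

The next proof has two steps. The first adapts the long chains of covers used in [HamWdn00] and [Ham01], running them on all initial segments of a set at once. This makes it possible, in the second step, to use Krueger's idea of approximating the set of initial segments without his extra assumption.

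**Key Lemma 2.** *Suppose that $V\subseteq\overline V$ has the $\delta$-approximation property and that $V$ is $\nu$-continuous. Then the $\theta$-cover property holds for every regular $\theta$ with $\theta\ge\delta$ and $\theta>\nu$.*

**Proof.** Call a set *small* if it has size less than $\theta$. Since $\theta$ is a cardinal of $\overline V$, the two models agree about which elements of $V$ are small. Using enumerations in $V$, it is enough to cover sets of ordinals. I show by induction on $\lambda$ that each small $\sigma\subseteq\lambda$ is contained in a small element of $V$. The only nontrivial case is when $\lambda$ is a limit ordinal and $\sigma$ is cofinal in it. Fix a cofinal sequence $\langle\lambda_\alpha\mid\alpha<\mu\rangle$ in $\lambda$ with $\mu<\theta$.

*Step 1: there is a small $\tau$ with $\sigma\subseteq\tau\subseteq\lambda$ such that $\tau\cap\xi\in V$ for all $\xi<\lambda$.*

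Define an increasing sequence $\langle\sigma_\eta\mid\eta<\nu\rangle$ of small subsets of $\lambda$, starting from $\sigma_0=\sigma$ and taking unions at limits. Given $\sigma_\eta$, use the induction hypothesis to choose for each $\alpha<\mu$ a small $c^\alpha_\eta\in V$ with
$$\sigma_\eta\cap\lambda_\alpha\subseteq c^\alpha_\eta\subseteq\lambda_\alpha,$$
and put $\sigma_{\eta+1}=\bigcup_{\alpha<\mu}c^\alpha_\eta$. Since $\theta$ is regular and $\mu,\nu<\theta$, these sets and their union $\tau$ are small. For $\eta<\eta'<\nu$ we have
$$c^\alpha_\eta\subseteq\sigma_{\eta'}\cap\lambda_\alpha\subseteq c^\alpha_{\eta'}.$$
So $\tau\cap\lambda_\alpha$ is the union of the increasing sequence $\langle c^\alpha_\eta\mid\eta<\nu\rangle$, and it belongs to $V$ by continuity. This completes Step 1.

*Step 2: $\tau$ is contained in a small element of $V$.*

Suppose not, and consider
$$A=\{\tau\cap\zeta\mid\zeta<\lambda\}\subseteq V.$$
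Let $a\in V$ have size less than $\delta$, and let $u$ be the union of the small elements of $a$. Then $u$ is a small element of $V$, so there is some $\xi\in\tau\setminus u$. Every element of $A\cap a$ is contained in $u$. It therefore omits $\xi$, and so is an initial segment of $\tau\cap\xi$. Hence
$$A\cap a=\{(\tau\cap\xi)\cap\zeta\mid\zeta\le\xi\}\cap a,$$
which belongs to $V$ because $\tau\cap\xi$ does. By approximation, $A\in V$. But then $\tau=\bigcup A$ is itself a small element of $V$, a contradiction. ∎

**Proof of the Covering Theorem.** For the first assertion, apply the two lemmas with $\nu=\delta$ and $\theta=(|\sigma|+\delta)^+$. If there are no new $\omega$-sequences, apply them with $\nu=\omega$ and $\theta=\delta$.

Finally, suppose that $(\delta^+)^V=\delta^+$ and $|\sigma|<\delta$. The first assertion gives a function $f\in V$ with domain $\delta$ whose range contains $\sigma$. By regularity, $\sigma\subseteq f[\alpha]$ for some $\alpha<\delta$. ∎

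I turn now to the Approximation Theorem, and assume its hypotheses in Lemmas 3–8. Quoting [Ham03] with $\delta^+$ in place of $\delta$ would require closure under $\delta^+$-sequences, so the argument has to be run again. Lemmas 4–8 follow Hamkins's proofs, with the length of the chain of covers now separated from the size of the covers. Put
$$(\nu,\theta)=(\delta,\delta^+)\ \text{ in case (a)},\qquad(\nu,\theta)=(\omega,\delta)\ \text{ in case (b)}.$$
In both cases $V$ is $\nu$-continuous, the $\theta$-cover property holds, and $\overline M^{\,<\theta}\subseteq\overline M$. Also $\theta<\kappa$, since $\kappa=\delta^+$ would give $j(\kappa)=(\delta^+)^{\overline M}\le\kappa$. As before, *small* means of size less than $\theta$. A small set of ordinals belongs to $\overline M$ and is small there.

**Lemma 3.** *For sets of ordinals, $M\subseteq\overline M$ has the $\delta$-approximation and $\theta$-cover properties, and $M$ is $\nu$-continuous in $\overline M$. Moreover, $V$ and $M$ have the same bounded subsets of $\theta$.*

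**Proof.** Restricted to subsets of an ordinal $\lambda$, each of the three properties of $V\subseteq\overline V$ is a statement in $\overline V$ about $P(\lambda)^V$. The embedding fixes $\delta$, $\nu$ and $\theta$, and sends $P(\lambda)^V$ to $P(j(\lambda))\cap M$. So the properties transfer. If $x$ is a bounded subset of $\theta$, then $j(x)=x$, and hence $x\in V$ if and only if $x\in M$. ∎

**Lemma 4.** *Every small set of ordinals in $\overline V$ is contained in a small set of ordinals in $V\cap M$.*

**Proof.** Let $\sigma\subseteq\lambda$ be small. Using the two cover properties alternately, choose for $\eta<\nu$ small sets $s_\eta\in P(\lambda)^V$ and $t_\eta\in P(\lambda)^M$ with
$$\sigma\cup\bigcup_{\xi<\eta}t_\xi\subseteq s_\eta\subseteq t_\eta.$$
This recursion takes place in $\overline V$, which has both power sets as elements. The set $\tau=\bigcup_\eta s_\eta=\bigcup_\eta t_\eta$ is small, and it is in $V$ by continuity. Since $\nu<\theta$, the sequence $\langle t_\eta\mid\eta<\nu\rangle$ lies in $\overline M$. So $\tau\in M$ by continuity there. ∎

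**Lemma 5.** *$V$ and $M$ have the same small sets of ordinals.*

**Proof.** Given a small set of ordinals $\sigma$, take $\tau\supseteq\sigma$ as in Lemma 4. The increasing enumeration $e$ of $\tau$ belongs to both models. Thus $\sigma$ belongs to either model exactly when $e^{-1}[\sigma]$ does, and $e^{-1}[\sigma]$ is a bounded subset of $\theta$. ∎

**Lemma 6.** *$M=V\cap\overline M$.*

**Proof.** Let $A\in M$ be a set of ordinals, and let $a\in V$ be a set of ordinals of size less than $\delta$. By Lemma 5, $a\in M$. So $A\cap a\in M$, and by the same lemma $A\cap a\in V$. Approximation gives $A\in V$. As every element of $M$ is coded by a set of ordinals in $M$, it follows that $M\subseteq V$.

The same argument, using approximation for $M\subseteq\overline M$, shows that every set of ordinals in $V\cap\overline M$ is in $M$. For a general $x\in V\cap\overline M$, we may assume by $\in$-induction that $x\subseteq M$. Choose in $M$ a bijection $e$ from an ordinal onto a superset of $x$. Then $e^{-1}[x]$ lies in $V\cap\overline M$, hence in $M$, and so $x\in M$. ∎

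**Lemma 7.** *If $j$ is amenable to $\overline V$, then $j\restriction V$ is amenable to $V$.*

**Proof.** For $X\in V$, the set $j\restriction X$ belongs to $\overline V$, and it is a subset of $V$ by Lemma 6. Let $a\in V$ have size less than $\delta$. In $V$, list the elements of $X$ that occur as first coordinates of pairs in $a$ as $\vec x=\langle x_\alpha\mid\alpha<\beta\rangle$, where $\beta<\delta$. Then
$$\langle j(x_\alpha)\mid\alpha<\beta\rangle=j(\vec x)\in M\subseteq V.$$
From these two sequences $V$ computes $(j\restriction X)\cap a$. By approximation, $j\restriction X\in V$. ∎

**Lemma 8.** *If $\overline V=V[G]$ is a set forcing extension in which $j$ is definable from parameters, then $j\restriction V$ is definable from parameters in $V$.*

**Proof.** Let $\varphi(x,y,\dot z_G)$ define the relation $j(x)=y$. By Lemma 7, each $j\restriction V_\alpha$ is in $V$. So for each $\alpha$ some $p\in G$ forces that this particular set is the relation defined by $\varphi(x,y,\dot z)$ for $x\in\check V_\alpha$. A single $p$ serves for unboundedly many $\alpha$. For $x,y\in V$ we then have $j(x)=y$ if and only if $p\Vdash\varphi(\check x,\check y,\dot z)$. ∎

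The Approximation Theorem is now proved. The familiar consequences follow without any covering assumption.

**Corollary 9.** *Suppose that $V\subseteq\overline V$ has the $\delta$-approximation property. If $\kappa>\delta$ is measurable, $\lambda$-supercompact, huge or $\lambda$-strongly compact in $\overline V$, then it has the same property in $V$.*

**Proof.** A witnessing ultrapower $j:\overline V\to\overline M$ is amenable and closed under $\kappa$-sequences, so the theorem applies. Hence $V$ contains the measure derived from $j\restriction V$ by any seed in $M$. In the first three cases use the seeds $\kappa$, $j[\lambda]$ and $j[j(\kappa)]$, respectively, which lie in $V\cap\overline M=M$.

In the last case, $j[\lambda]$ is contained in a subset of $j(\lambda)$ of size less than $j(\kappa)$ in $\overline M$. The Covering Theorem gives the $\kappa$-cover property, so by elementarity there is such a set in $M$. The measure derived from it is a fine measure on $(P_\kappa\lambda)^V$. ∎

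The cover hypothesis also disappears from Hamkins's uniqueness theorem, which underlies the definability of ground models [Lav07].

**Corollary 10.** *Two inner models of $\overline V$ that satisfy ZFC, have the $\delta$-approximation property and have the same bounded subsets of $\delta^+$ are equal.*

**Proof.** Call them $V$ and $M$, and put $\overline M=\overline V$ and $(\nu,\theta)=(\delta,\delta^+)$. The conclusions of Lemma 3 hold by hypothesis and Lemmas 1 and 2. Lemmas 4–6 make no further use of $j$. ∎

The one hypothesis that remains is necessary, by the argument known for Woodin's weak extender models. Suppose that $\kappa$ is supercompact in $\overline V$ and that its supercompactness embeddings satisfy the conclusion of the theorem. Let $A\subseteq\lambda$ have all its approximations of size less than $\kappa$ in $V$, and let $j$ be a $\lambda$-supercompactness embedding. Then $j[\lambda]\in M$, so by elementarity $j[A]=j(A)\cap j[\lambda]\in M\subseteq V$, and hence $A\in V$. Thus, if $\overline V$ has a proper class of supercompact cardinals, the conclusion holds for all ultrapowers with sufficiently large critical point exactly when the $\delta$-approximation property holds for some $\delta$.

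I come now to strongness. For $\gamma>\kappa$, a *$\gamma$-strongness embedding* is an elementary embedding $j:V\to M$ into a transitive class, with critical point $\kappa$, such that $V_\gamma\subseteq M$ and $j(\kappa)\ge\gamma$. The cardinal $\kappa$ is *$\gamma$-strong* if such an embedding is definable in $V$. This agrees with the usual definition, since following $j$ with an ultrapower of $M$ by a measure on $j(\kappa)$ moves $\kappa$ above $\gamma$.

The *$\gamma$-extender* of $j$ is the function $E(A)=j(A)\cap V_\gamma$, defined for $A\in V_{\kappa+1}$. Tuples are coded by a pairing function that does not raise infinite ranks. I use the following standard facts, in $V$ and in other models of ZFC (compare [HamWdn00]).

**(E1)** Suppose that $E\in V$, where $j$ itself may be external to $V$. The ultrapower by $E$ is a $\gamma$-strongness embedding $i_E:V\to M_E$, definable in $V$, with $\gamma$-extender $E$, and
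$$M_E=\{i_E(f)(s)\mid f\in V,\ s\in V_\gamma\}.$$
The factor map $i_E(f)(s)\mapsto j(f)(s)$ is elementary from $M_E$ to $M$ and fixes $V_\gamma$ pointwise.

**(E2)** If $\gamma$ is a successor ordinal, then $M_E$ is closed under $\kappa$-sequences.

Write $E<F$ when $E$ is a $\gamma$-extender, $F$ is a $\gamma'$-extender for some $\gamma'>\gamma$, and $E(A)=F(A)\cap V_\gamma$ for all $A$. Applying (E1) to $i_F$ gives commuting factor maps $k_{EF}:M_E\to M_F$. Since these fix $V_\gamma$ pointwise, we have a third fact.

**(E3)** If the direct limit along a chain of extenders with lengths cofinal in $\lambda$ is well-founded, then the limit embedding is a $\lambda$-strongness embedding.

The next lemma is the continuous ill-foundedness argument from the theory of iteration trees (see [MarSte94] and [Ste09]). I include the proof in the form needed here.

**Lemma 11.** *Let $T$ be a tree of height at most $\omega$ and size less than $\kappa$. Suppose we have a definable commuting system of elementary embeddings $i_t:V\to M_t$ for $t\in T$ and $k_{st}:M_s\to M_t$ for $s<t$, where each $i_t$ has critical point $\kappa$ and each $M_t$ is transitive and closed under $\kappa$-sequences. If the direct limit along every infinite branch is ill-founded, then there is $h:T\to\mathrm{Ord}$ with $h(t)<k_{st}(h(s))$ whenever $s<t$.*

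**Proof.** Relabeling, assume that $T\in V_\kappa$, so that all the maps fix $T$, its nodes and its branches.

Along an infinite branch $b$, write $k_{nm}$ for the map from level $n$ to level $m$. Ill-foundedness gives levels $n_0<n_1<\cdots$ and ordinals $\alpha_l$ with $\alpha_{l+1}<k_{n_ln_{l+1}}(\alpha_l)$. Prefixing a large ordinal if necessary, assume $n_0=0$. For $n_l\le n<n_{l+1}$ put
$$\gamma^b_n=\omega\cdot k_{n_ln}(\alpha_l)+(n_{l+1}-n).$$
Then $\gamma^b_m<k_{nm}(\gamma^b_n)$ whenever $n<m$. Choose $\zeta$ above all these ordinals, for all $b$.

Let $B_t$ be the set of infinite branches through $t$. On pairs $(t,f)$ with $f:B_t\to\zeta$, define
$$(t,f')\mathrel R(s,f)\iff s<t\text{ and }f'(b)<f(b)\text{ for all }b\in B_t.$$
An infinite $R$-descending sequence would determine an infinite branch $b$, and evaluating at $b$ would give a descending sequence of ordinals. So $R$ is well-founded. Let $\rho$ be its rank function.

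For $t$ on level $n$, let $f_t(b)=\gamma^b_n$ for $b\in B_t$. By closure $f_t\in M_t$, and we may put
$$h(t)=i_t(\rho)(t,f_t).$$
If $s<t$, then $(t,f_t)$ lies $i_t(R)$-below $(s,k_{st}(f_s))$. Therefore
$$h(t)<i_t(\rho)\bigl(s,k_{st}(f_s)\bigr)=k_{st}(h(s)).\qquad ∎$$

**Corollary 12.** *Suppose that $V\subseteq\overline V$ has the $\delta$-approximation property, that $\delta<\kappa<\lambda$, and that $\kappa$ is $\lambda$-strong in $\overline V$. Then $\kappa$ is $\lambda$-strong in $V$ provided that $\lambda$ is a successor ordinal, or $\operatorname{cof}^{\overline V}(\lambda)\ge\delta$, or $\operatorname{cof}^V(\lambda)=\omega$.*

**Proof.** Let $j:\overline V\to\overline M$ witness $\lambda$-strongness, and put $M=\bigcup_\alpha j(V_\alpha)$. For a successor ordinal $\gamma$ with $\kappa<\gamma\le\lambda$, let $i$ be the ultrapower of $\overline V$ by the $\gamma$-extender of $j$. By (E2), the Approximation Theorem applies to $i$. Hence $V_\gamma\subseteq i(V_\kappa)$, and $V$ contains the function
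$$E_\gamma(A)=i(A)\cap V_\gamma=j(A)\cap V_\gamma\qquad(A\in V_{\kappa+1}).$$
It follows that $V_\gamma\subseteq M$ and that $E_\gamma$ is the $\gamma$-extender of $j\restriction V$. By (E1), this settles the successor case.

Suppose that $\operatorname{cof}^{\overline V}(\lambda)\ge\delta$, and consider
$$\{(A,s)\in V_{\kappa+1}\times V_\lambda\mid s\in j(A)\}.$$
Its intersection with a set in $V$ of size less than $\delta$ can be computed from a single $E_\gamma$. So it belongs to $V$, and (E1) applies again.

Finally, suppose that $\langle\gamma_n\mid n<\omega\rangle\in V$ is an increasing sequence of successor ordinals above $\kappa$, cofinal in $\lambda$. By the Covering Theorem, the $E_{\gamma_n}$ all belong to a set $T\in V$ of size less than $\kappa$. Discarding irrelevant elements and closing under restriction, we may take $T$ to be a tree whose $n$th level consists of $\gamma_n$-extenders of $V$.

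If $\kappa$ is not $\lambda$-strong in $V$, then by (E3) every infinite branch in $V$ has an ill-founded limit. Take $h$ as in Lemma 11, and let $k_n:M_{E_{\gamma_n}}\to M$ be the factor maps. The ordinals $k_n(h(E_{\gamma_n}))$ are then strictly decreasing, a contradiction. ∎

In particular, small forcing $\mathbb P$ can make $\kappa$ newly $\lambda$-strong only if $\omega<\operatorname{cof}(\lambda)\le|\mathbb P|$ in $V$. I will show that this exception really occurs.

Work in $V$ from now on. Let $\mu<\kappa$ be regular and uncountable. Let $S(\kappa,\mu)$ be the tree whose level $\beta$, for $\beta<\mu$, consists of the $(\kappa+\beta+1)$-extenders with critical point $\kappa$. Call a downward closed subtree $T$ *thin* if there is a function $d:T\to\mu$, with $d(E)>\operatorname{ht}(E)$ for all $E$, such that no sequence $E_0<E_1<\cdots$ with an upper bound in $T$ satisfies
$$\operatorname{ht}(E_{n+1})\ge d(E_n)\quad\text{for all }n.$$

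**Lemma 13.** *Suppose that $S(\kappa,\mu)$ has a downward closed subtree $T$ of size less than $\kappa$ that is not thin. Then every forcing of size less than $\kappa$ that gives $\mu$ countable cofinality makes $\kappa$ a $(\kappa+\mu)$-strong cardinal.*

**Proof.** Let $\lambda=\kappa+\mu$, and assume that the forcing lies in $V_\kappa$. Suppose that a condition $p$ forces that $\kappa$ is not $\lambda$-strong. I will show that $T$ is thin.

Let $g$ be generic with $p\in g$. As usual for small forcing, the maps $i_E$ and $k_{EF}$ lift to a commuting system of embeddings of $V[g]$ and the models $M_E[g]$, and each $M_E[g]$ is closed under $\kappa$-sequences in $V[g]$. In $V[g]$, choose $0=\beta_0<\beta_1<\cdots$ cofinal in $\mu$, and let $T^*$ consist of the nodes of $T$ on these levels.

Suppose the direct limit of the lifted system along some infinite branch of $T^*$ were well-founded. As in (E3), it would include $V_\lambda$. It would also contain $g$, and hence include $V_\lambda[g]=V[g]_\lambda$. This would make $\kappa$ a $\lambda$-strong cardinal in $V[g]$. So all these limits are ill-founded, and Lemma 11, applied in $V[g]$, gives a function $h$ on $T^*$.

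Extend $h$ to $T$ by putting $h(E)=k_{E^*E}(h(E^*))$, where $E^*$ is the largest node of $T^*$ at or below $E$. Using the least $\beta_n$ above $\operatorname{ht}(E)$, we obtain:

$(*)$ For each $E\in T$ there is $\beta$ with $\operatorname{ht}(E)<\beta<\mu$ such that $h(F)<k_{EF}(h(E))$ for every $F>E$ in $T$ of height at least $\beta$.

Return to $V$, and let $\dot h$ be a name forced by $p$ to satisfy $(*)$. For $E\in T$, let $H(E)$ be the least ordinal that some $q\le p$ forces to be $\dot h(E)$. Strengthen such a $q$ so that it forces a particular ordinal $d(E)$ to be a witness $\beta$ for $E$ in $(*)$. If $F>E$ has height at least $d(E)$, then $q$ forces $\dot h(F)<k_{EF}(H(E))$. By the minimality of $H(F)$,
$$H(F)<k_{EF}(H(E)).$$
If a sequence $E_0<E_1<\cdots$ with upper bound $F\in T$ satisfied $\operatorname{ht}(E_{n+1})\ge d(E_n)$ for all $n$, then the ordinals $k_{E_nF}(H(E_n))$ would be strictly decreasing. So $d$ witnesses that $T$ is thin. ∎

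Strong compactness will supply a small subtree of the required kind. The reflection argument is modeled on the one for non-special trees in connection with Rado's conjecture (see [Tod83]).

**Theorem 14.** *Suppose that $\kappa_0$ is strongly compact, that $\mu<\kappa_0$ is regular and uncountable, and that some $\kappa'>\kappa_0$ is $(\kappa'+\mu)$-strong. Then there is an inaccessible $\kappa>\kappa_0$ that is not $(\kappa+\mu)$-strong, but becomes $(\kappa+\mu)$-strong after any forcing of size less than $\kappa$ that gives $\mu$ countable cofinality.*

**Proof.** Let $\kappa$ be the least cardinal above $\kappa_0$ that is $(\kappa+\mu)$-strong, and let $j:V\to M$ witness this. I show that in $M$ the cardinal $\kappa$ is as the conclusion requires. Since $j$ fixes $\kappa_0$ and $\mu$, the theorem then follows by elementarity.

In $M$, the least such cardinal is $j(\kappa)$, so $\kappa$ is not $(\kappa+\mu)$-strong there. Also $\kappa_0$ is strongly compact in $M$. Let $S=S(\kappa,\mu)^M$.

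For $\beta<\mu$, let $F_\beta$ be the $(\kappa+\beta+1)$-extender of $j$. It belongs to $V_{\kappa+\mu}\subseteq M$. It is also the corresponding extender of $j\restriction M:M\to j(M)$, because $M$ and $V$ agree below rank $\kappa+\mu$ and
$$V_{\kappa+\mu}\subseteq j(V_\kappa)=j(M_\kappa)\subseteq j(M).$$
By (E1) in $M$, we have $F_\beta\in S$. Thus $\langle F_\beta\mid\beta<\mu\rangle$ is a cofinal branch through $S$ in $V$.

It follows that $S$ is not thin in $M$. Indeed, given $d\in M$ as in the definition, put $\beta_0=0$ and $\beta_{n+1}=d(F_{\beta_n})$. Then $\beta=\sup_n\beta_n$ is less than $\mu$. The sequence $\langle F_{\beta_n}\mid n<\omega\rangle$ is definable in $M$ from $d$ and its upper bound $F_\beta$, and it shows that $d$ does not witness thinness.

Now work in $M$. Suppose that every downward closed subtree of $S$ of size less than $\kappa_0$ is thin. For $x\in P_{\kappa_0}(S)$, the downward closure of $x$ has size less than $\kappa_0$, so we may choose a witness $d_x$ to its thinness. Let $U$ be a fine $\kappa_0$-complete ultrafilter on $P_{\kappa_0}(S)$. Since $\mu<\kappa_0$, for each $E\in S$ there is an ordinal $d(E)$ such that $d_x(E)=d(E)$ for $U$-almost every $x$.

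Because $S$ is not thin, some sequence $E_0<E_1<\cdots$ with an upper bound $F$ satisfies $\operatorname{ht}(E_{n+1})\ge d(E_n)$ for all $n$. By countable completeness, there is an $x$ containing $F$ such that $d_x(E_n)=d(E_n)$ for all $n$. This contradicts the choice of $d_x$.

So $S$ has a downward closed subtree of size less than $\kappa_0$ that is not thin, and Lemma 13 applies in $M$. ∎

Taking $\mu=\omega_1$ and forcing with $\operatorname{Coll}(\omega,\omega_1)$ answers the question of Hamkins and Woodin affirmatively, assuming for example a strongly compact cardinal with a strong cardinal above it. If $\kappa_0$ is supercompact, one may instead take $\mu<\kappa_0$ measurable and use Prikry forcing, so that the degree of strongness increases while all cardinals are preserved.

Two questions remain that I have not been able to settle. The first is whether the assumption on $\omega$-sequences can be removed from case (b) of the Approximation Theorem. That is Hamkins's closure question in full, and I do not know the answer even for the extension by one Cohen real. The second is whether $\delta$-approximation always implies the cover property at $\delta$ itself. By the Covering Theorem and Krueger's result, a counterexample would need $\delta>\omega_1$, would add an $\omega$-sequence of ordinals, and would collapse $(\delta^+)^V$.
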